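\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[margin=2.9cm]{geometry}
\DeclareMathOperator{\rk}{rk}
\newcommand{\KL}{Kazhdan-Lusztig\ }
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\spn}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\large \bf Kazhdan-Lusztig polynomials of small degree and blocking sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Elias, Proudfoot and Wakefield showed that the \KL polynomial of a matroid has degree zero exactly when the matroid is modular. We find the corresponding characterization in every degree, for matroids of large rank over a finite field. If such a matroid is vertically $\max(4,d+2)$-connected, then its \KL polynomial has degree at most $d$ if and only if it is a set of points, in a projective geometry over a subfield, that meets every subspace of dimension $d+1$. A matroid that is only assumed to be connected is such a blocking set together with boundedly many further elements. Over a prime field it follows that, in this range, the degree for a sufficiently connected matroid equals the rank minus the critical exponent of Crapo and Rota, so it can be read off from the characteristic polynomial. We also show that the $k$-th \KL coefficient of a dense matroid with no small cocircuit is asymptotically the number of $k$-dimensional subspaces avoiding it.
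\end{abstract}

\emph{AMS Classification 2020:} 05B35, 51E21, 14F43

\section{Introduction}

Elias, Proudfoot and Wakefield \cite{EPW} attached to each matroid a polynomial modelled on the \KL polynomials of Coxeter groups. Its degree is less than half the rank, and for most of the connected matroids whose polynomials have been computed it is as large as this bound allows. For a projective geometry, however, the degree is zero. The purpose of this paper is to identify the matroids over a finite field for which the degree is small.

We first recall the definition. For a loopless matroid $M$, write $L(M)$ for its lattice of flats and $\chi_M(t)$ for its characteristic polynomial. The restriction and the contraction at a flat $F$ are denoted by $M|F$ and $M/F$. The \KL polynomials $P_M(t)\in\mathbb Z[t]$ are determined by three conditions:
\begin{itemize}
\item $P_M(t)=1$ when $\rk M=0$;
\item $\deg P_M(t)<\frac12\rk M$ when $\rk M>0$;
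\item $t^{\rk M}P_M(t^{-1})=\sum_{F\in L(M)}\chi_{M|F}(t)P_{M/F}(t)$.
\end{itemize}
They depend only on $L(M)$, so we replace each matroid by its simplification without further comment. We write $c_k(M)$ for the coefficient of $t^k$ in $P_M(t)$, and $\deg M$ for the degree of $P_M(t)$.

The coefficients are nonnegative, by \cite{EPW} for representable matroids and by Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} in general. Explicit formulas are known for several families, including circuits \cite{PWY} and thagomizer matroids \cite{Gedeon}. Lu, Xie and Yang \cite{LXY} computed the polynomials of fans, wheels and whirls and proved that they are real-rooted, as a conjecture of Gedeon, Proudfoot and Young \cite{GPY} predicted for all matroids. That conjecture was recently refuted by Cheng and Liu \cite{CL}, and Eberhardt \cite{Eberhardt} found another counterexample.

In all the families just named the degree is $\lfloor(\rk M-1)/2\rfloor$. Matroids with this property are called non-degenerate, and Gedeon, Proudfoot and Young \cite[Conjecture 2.5]{GPY} conjectured that connected regular matroids are non-degenerate. Degeneracy was studied by Ferroni and Vecchi \cite{FV}, and Xie and Zhang \cite{XZ} classified the degenerate sparse paving matroids. At the other extreme, $\deg M=0$ if and only if $M$ is modular \cite[Proposition 2.14]{EPW}. The counterexamples of Cheng and Liu lie near this extreme, since they are projective geometries with a small set of points removed.

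Our first result extends the characterization of degree zero to every degree. Throughout, dimension means vector space dimension. Let $V$ be a vector space over a finite field, and let $E\subseteq\PP(V)$ be a spanning set of points. A subspace of $V$ \emph{avoids} $E$ if it contains no point of $E$. We call $E$ a \emph{$d$-blocking set} if no subspace of dimension $d+1$ avoids it. A matroid is \emph{vertically $m$-connected} if its ground set has no partition into non-spanning sets $Y,Y'$ with $\rk Y+\rk Y'-\rk M<m-1$.

\begin{thm}\label{thm-main}
For each prime power $q$ and each $d\geq0$ there is an integer $r_0(d,q)$ with the following property. Let $M$ be a vertically $\max(4,d+2)$-connected $\F_q$-representable matroid of rank $r\geq r_0(d,q)$. Then $\deg P_M(t)\leq d$ if and only if $M$ is isomorphic to a $d$-blocking set in $\PP(\F^r)$ for some subfield $\F$ of $\F_q$.
\end{thm}

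The only $0$-blocking set is the whole projective geometry, but for $d\geq1$ the class is much richer. For instance, a Hermitian variety is $1$-blocking, and by the Chevalley-Warning theorem the zero set of a form of degree $d$ meets every subspace of dimension $d+1$. The number $d+2$ in the hypothesis cannot be lowered to $d+1$, as we show at the end of the paper. For matroids that are merely connected, the conclusion survives up to boundedly many elements.

\begin{thm}\label{thm-connected}
There are integers $r_0(d,q)$ and $n_0(d,q)$ with the following property. Let $M$ be a connected $\F_q$-representable matroid of rank at least $r_0(d,q)$ with $\deg P_M(t)\leq d$. Then $M$ has a flat $S$ of corank at most $d$, containing all but at most $n_0(d,q)$ elements, such that $M|S$ is isomorphic to a $d$-blocking set over a subfield of $\F_q$.
\end{thm}

These theorems connect \KL theory with the critical problem. The critical exponent of a matroid $M$ of rank $r$ over $\F_q$ is
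$$\kappa_q(M)=\min\{j\geq0\,:\,\chi_M(q^j)\neq0\}.$$
Crapo and Rota \cite{CR} proved that, in any representation, the largest avoiding subspace has dimension $r-\kappa_q(M)$. Over a prime field, and so for binary and ternary matroids, we obtain a formula for the degree.

\begin{cor}\label{cor-prime}
Let $p$ be a prime, let $M$ be a connected $\F_p$-representable matroid of rank $r$, and let $d=\deg P_M(t)$. If $r\geq r_0(d,p)$, then
$$d\leq r-\kappa_p(M)\leq 2d.$$
If $M$ is also vertically $(d+2)$-connected, then $\deg P_M(t)=r-\kappa_p(M)$.
\end{cor}

Our last result concerns the coefficients themselves. Let $N_k$ be the number of $k$-dimensional subspaces avoiding $E$. Cheng and Liu \cite[Theorem 1.1]{CL} proved that $c_k(M)=N_k$ if, in every contraction of positive rank, all avoiding subspaces have dimension less than half the rank. This is the earlier work closest to ours, and we use their geometric construction. Their hypothesis fails as soon as one hyperplane of $V$ is not spanned by points of $E$. The following estimate holds with no such hypothesis.

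\begin{thm}\label{thm-coef}
Let $M$ be represented by a spanning set of $n$ points of $\PP(\F_q^r)$, and let $g$ be the least size of a cocircuit of $M$. Then for all $k\geq0$,
$$\Big(1-\frac{q^{\,r+4k+8}}{ng}\Big)N_k\leq c_k(M)\leq N_k.$$
\end{thm}

We have not tried to estimate $r_0(d,q)$. The classification applies only when the degree is small compared with the rank, so it does not address the non-degeneracy conjecture. It also leaves non-representable matroids untouched.

The remaining sections are arranged in the following way. Section \ref{sec-schubert} collects known facts and derives two inequalities from the geometry of matroid Schubert varieties. Section \ref{sec-avoid} compares \KL coefficients with numbers of avoiding subspaces and proves Theorem \ref{thm-coef}. Section \ref{sec-ext} treats a large projective geometry with boundedly many extra elements. In Section \ref{sec-small} we show that every connected matroid of large rank and small degree contracts to a matroid of this kind, and we deduce Theorem \ref{thm-connected}, Theorem \ref{thm-main} and Corollary \ref{cor-prime}.

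\section{Matroid Schubert varieties}\label{sec-schubert}

This section provides the facts about \KL polynomials on which the rest of the paper relies. Inequalities between polynomials are meant coefficientwise, and $\spn{Y}$ denotes the linear span of $Y$.

The polynomial $P_M(t)$ has constant term $1$ and is multiplicative on direct sums \cite{EPW}. The $Z$-polynomial
\begin{equation}\label{eq-Z}
Z_M(t)=\sum_{F\in L(M)}t^{\rk F}P_{M/F}(t)
\end{equation}
is palindromic of degree $\rk M$ \cite{PXY}. A circuit with $n$ elements has degree $\lfloor(n-2)/2\rfloor$ \cite{PWY}. The thagomizer matroid, which is the parallel connection of $m$ triangles at a common point, has degree $\lfloor m/2\rfloor$ \cite{Gedeon}.

We also need the deletion formula of Braden and Vysogorets \cite[Theorem 2.8]{BV}. Put $\tau(N)=c_{(\rk N-1)/2}(N)$ if $\rk N$ is odd, and $\tau(N)=0$ otherwise. If $M$ is simple and $x$ is not a coloop, then
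\begin{equation}\label{eq-del}
P_M(t)=P_{M\setminus x}(t)-tP_{M/x}(t)+\sum_{H\in\mathcal S(x)}\tau\big(M/(H\cup x)\big)\,t^{(\rk M-\rk H)/2}P_{M|H}(t),
\end{equation}
where $\mathcal S(x)$ is the set of flats $H$ such that $x\notin H$ and $H\cup x$ is a flat.

Let $M$ be represented by a spanning set $E$ of vectors in an $\F_q$-space $V$. Its Schubert variety $Y_M$ is the closure of $V^*\subseteq\mathbb A^E$ in $(\PP^1)^E$. We recall its properties from \cite[Section 7]{PXY} and \cite[Sections 3 and 4]{Proudfoot}. The group $V^*$ acts on $Y_M$ by translations, with one orbit $O_F$ for each flat $F$. This orbit consists of the points whose finite coordinates are exactly those in $F$. It is the affine space $\spn F^*$, and its closure is $Y_{M|F}$. The stabilizers are connected, so equivariant local systems on the orbits are constant.

Let $\I_F$ be the $\ell$-adic intersection complex of $Y_{M|F}$, normalized to be the constant sheaf in degree zero on $O_F$, and put $\I=\I_E$. For $G\subseteq F$, the stalk of $\I_F$ at a point of $O_G$ vanishes in odd degrees. In degree $2i$ it is pure of weight $2i$ and has dimension $c_i((M|F)/G)$.

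Suppose that a closed subvariety $T\subseteq Y_M$ meets each orbit in an affine subspace or not at all. Then the long exact sequences of this stratification split by parity. Hence $H^*(T,\I)$ is pure and concentrated in even degrees, with Poincar\'e polynomial
\begin{equation}\label{eq-paving}
\sum_{G:\,T\cap O_G\neq\emptyset}t^{\dim(T\cap O_G)}P_{M/G}(t).
\end{equation}
For the same reason, if $T\cap O_G$ is a single point, then $H^*(T,\I)$ surjects onto the stalk of $\I$ at that point.

The first lemma applies the decomposition theorem to a map that Cheng and Liu \cite[Section 3]{CL} studied in the case where it is small.

\begin{lem}\label{lem-dec}
Let $M^+$ be a simple $\F_q$-representable matroid of rank $r$, and let $M$ be its restriction to a spanning set $E$. For $G\in L(M)$ put
$$A_G(t)=\sum_{W\in L(M^+),\ W\cap E=G}t^{\rk W-\rk G}P_{M^+/W}(t).$$
There are polynomials $m_H(t)$, for $H\in L(M)$, such that $m_E(t)=1$ and
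$$A_\emptyset(t)=\sum_{H\in L(M)}P_{M|H}(t)\,m_H(t),\qquad 0\leq m_H(t)\leq A_H(t),\qquad m_H(t)=t^{r-\rk H}m_H(t^{-1}).$$
\end{lem}

\begin{proof}
Forgetting the coordinates outside $E$ gives a proper equivariant map $Y_{M^+}\to Y_M$, which is an isomorphism over $O_E$. By the decomposition theorem \cite{BBD}, the direct image of the intersection complex of $Y_{M^+}$ is a direct sum of shifts of the $\I_H$. By \eqref{eq-paving}, its stalk at a point of $O_G$ is concentrated in even degrees and has Poincar\'e polynomial $A_G(t)$. So only even shifts occur.

Let the coefficient of $t^j$ in $m_H(t)$ be the multiplicity of $\I_H[-2j]$. Taking stalks gives
$$A_G(t)=\sum_{H\supseteq G}P_{(M|H)/G}(t)\,m_H(t).$$
This yields the formula for $A_\emptyset$ and the inequality $m_G\leq A_G$. The symmetry of $m_H$ follows from Verdier duality.
\end{proof}

The second lemma is the matroid counterpart of Kalai's inequality for $g$-polynomials, which Braden and MacPherson \cite{BM} proved for rational polytopes. Its consequence $P_M\geq P_{M/F}$ is the monotonicity theorem of \cite{BHMPW}. We use the lemma only as a tool, and we include a proof in the representable case.

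\begin{lem}\label{lem-prod}
If $M$ is $\F_q$-representable and $F$ is a flat, then $P_M(t)\geq P_{M|F}(t)P_{M/F}(t)$.
\end{lem}

\begin{proof}
Let $f=\rk F$. Let $\iota:Y_{M|F}\to Y_M$ be the inclusion and $\pi:Y_M\to Y_{M|F}$ the coordinate projection. Since $\pi\iota$ is the identity, adjunction gives a morphism
$$\mathcal K=R\pi_*\I\longrightarrow\mathcal K'=\iota^*\I.$$
The complex $\mathcal K$ is pure of weight zero, and $\mathcal K'$ has weights at most zero. The fibre of $\pi$ over a point of $O_F$ meets $O_F$ in that point only. So by the remark after \eqref{eq-paving}, the morphism is surjective on stalks over $O_F$.

Fix $j$ and put $n=2j+f$. The perverse sheaf ${}^p\!H^n(\mathcal K')$ has weights at most $n$. Its restriction to $O_F$ is constant of rank $c_j(M/F)$ and pure of weight $n$. Let $\mathcal T$ be its quotient of weight $n$. Both ${}^p\!H^n(\mathcal K)$ and $\mathcal T$ are pure, hence geometrically semisimple, and the map from the former to the latter is surjective over $O_F$. Therefore ${}^p\!H^n(\mathcal K)$ has a summand consisting of $c_j(M/F)$ copies of $\I_F[f]$ that maps isomorphically onto a summand of $\mathcal T$.

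Let $\infty$ be the unique point of $O_\emptyset$. Consider the spectral sequence
$$E_2^{m,n}=H^m\big({}^p\!H^n(\mathcal K')\big)_\infty\ \Longrightarrow\ H^{m+n}(\I)_\infty$$
and the Frobenius-equivariant map into it from the corresponding sequence for $\mathcal K$. By the previous paragraph, the image of this map in position $(m,n)=(2i-f,2j+f)$ has dimension at least $c_i(M|F)c_j(M/F)$.

The sequence for $\mathcal K$ degenerates by the decomposition theorem, and its abutment is pure by the discussion of \eqref{eq-paving}. So the image consists of permanent cycles of weight $m+n$. A differential arriving in position $(m,n)$ starts in a group with weights at most $m+n-1$. Hence the image injects into $E_\infty^{m,n}$. Summing over $i+j=k$ gives $c_k(M)\geq\sum_{i+j=k}c_i(M|F)c_j(M/F)$.
\end{proof}

For a representable matroid, Lemma \ref{lem-prod} and formula \eqref{eq-del} give
\begin{equation}\label{eq-deg}
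\deg M\geq\deg(M|F)+\deg(M/F),\qquad \deg(M\setminus x)\leq\deg M+1.
\end{equation}

\section{Avoiding subspaces}\label{sec-avoid}

Here we prove Theorem \ref{thm-coef}. We first bound the difference between $N_k$ and $c_k(M)$ by a count of subspaces that are not spanned by points of $M$, and then show that such subspaces are rare.

Let $M$ be represented by a spanning set $E\subseteq\PP(V)$, where $V=\F_q^r$. Call a subspace \emph{spanned} if it is spanned by the points of $E$ that it contains. For a subspace $A$, let $\pi_c(A)$ be the proportion of subspaces of codimension $c$ containing $A$ that are not spanned. If there are no subspaces of codimension $c$ containing $A$, we put $\pi_c(A)=0$.

\begin{lem}\label{lem-count}
With $A$ running over the $k$-dimensional subspaces that avoid $E$,
$$\sum_A\Big(1-4\sum_{c=1}^k\pi_c(A)\Big)\leq c_k(M)\leq N_k.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-dec} with $M^+=\PP(V)$. All contractions of $M^+$ are modular, so $[t^j]A_H(t)$ is the number of subspaces $W$ of dimension $\rk H+j$ with $W\cap E=H$. In particular $[t^k]A_\emptyset(t)=N_k$, and
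\begin{equation}\label{eq-error}
N_k-c_k(M)=\sum_{H\neq E}\ \sum_{j=0}^k c_{k-j}(M|H)\,[t^j]m_H(t).
\end{equation}
This proves the upper bound.

Fix a term of \eqref{eq-error}. Put $h=r-\rk H$ and $j'=\max(j,h-j)$. By the symmetry of $m_H$, the number $[t^j]m_H(t)$ is at most the number of subspaces $W$ of dimension $\rk H+j'$ with $W\cap E=H$. Such a subspace is proper and is not spanned, and its codimension $c=h-j'$ satisfies $1\leq c\leq j$. By the upper bound for $M|H$, the number $c_{k-j}(M|H)$ is at most the number of avoiding subspaces $A_1\subseteq\spn H$ of dimension $k-j$.

Given $W$ and $A_1$, each $k$-dimensional subspace $A\subseteq W$ with $A\cap\spn H=A_1$ avoids $E$. The number of these subspaces is
$$q^{j(\rk H-k+j)}\genfrac[]{0pt}{}{j'}{j}_q\geq q^{j(\dim W-k)}\geq q^{c(r-c-k)}.$$
Moreover, the pair $(A,W)$ determines $H$, $A_1$ and $j$. It follows that
$$N_k-c_k(M)\leq\sum_A\sum_{c=1}^k\pi_c(A)\genfrac[]{0pt}{}{r-k}{c}_q q^{-c(r-c-k)}.$$
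The lower bound follows, because $\genfrac[]{0pt}{}{n}{c}_q\leq4q^{c(n-c)}$.
\end{proof}

The next lemma uses the large Fourier coefficients of a dense set, a standard device of additive combinatorics (see, for example, \cite{Meshulam}).

\begin{lem}\label{lem-sample}
Let $U=\F_q^m$, and let $S\subseteq\PP(U)$ be a set such that every hyperplane misses at least $g\geq1$ of its points. Let $A$ be a $k$-dimensional subspace avoiding $S$, and let $1\leq c\leq m-k$. Choose $W$ uniformly among the subspaces of codimension $c$ containing $A$. Then, with probability at least
$$1-\frac{q^{\,m+3c+k+5}}{|S|\,g},$$
the subspace $W$ is spanned by $S\cap W$, and every point of $\PP(U/W)$ is the image of a point of $S$.
\end{lem}

\begin{proof}
Let $\phi:U\to\F_q^c$ be a uniformly random linear map vanishing on $A$. It is surjective with probability greater than $1/4$. Conditioned on this event, $W=\ker\phi$ has the required distribution.

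A nonempty set $T\subseteq S$ contains at least $|T|q^{-k}$ points with distinct images in $\PP(U/A)$. On vectors representing these points, the values of $\phi$ are uniform and pairwise independent. For each $w\in\F_q^c$, Chebyshev's inequality therefore gives
\begin{equation}\label{eq-cheb}
\Pr\big[\phi(v)\neq w\text{ for all $v$ representing points of }T\big]\leq q^{c+k}/|T|.
\end{equation}
Taking $T=S$, we see that some nonzero $w$ is missed with probability at most $q^{2c+k}/|S|$.

Let $\widehat S$ be the set of nonzero vectors representing points of $S$, and let $\psi$ be a nontrivial additive character of $\F_q$. Let $\Lambda$ be the set of nonzero $\mu\in U^*$ for which the average of $\psi(\mu(v))$ over $v\in\widehat S$ has modulus at least $q^{-c-1}$. By Parseval's identity, $|\Lambda|\leq q^{m+2c+2}/|S|$.

Suppose that $\phi$ is surjective and that $S\cap W$ does not span $W$. Choose $\lambda\in U^*$ vanishing on $S\cap W$ but not on $W$. No $v\in\widehat S$ satisfies both $\phi(v)=0$ and $\lambda(v)=1$, so
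$$\sum_{a\in\F_q^c,\ b\in\F_q}\psi(-b)\,\frac1{|\widehat S|}\sum_{v\in\widehat S}\psi\big(a\cdot\phi(v)+b\lambda(v)\big)=0.$$
The term with $(a,b)=0$ equals $1$. Hence some functional $\mu=a\cdot\phi+b\lambda$ with $(a,b)\neq0$ lies in $\Lambda$. This functional vanishes on $S\cap W$. So $W$ contains none of the points of $S$ outside $\ker\mu$, and there are at least $g$ such points. By \eqref{eq-cheb} with $w=0$, the probability that this happens for some $\mu\in\Lambda$ is at most $|\Lambda|q^{c+k}/g$.

Since $g\leq q^m$, each of the two failure probabilities is at most $q^{m+3c+k+2}/(|S|g)$. Adding them and conditioning on surjectivity costs a factor of at most $8\leq q^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coef}]
Every hyperplane of $V$ misses at least $g$ points of $E$. By Lemma \ref{lem-sample},
$$4\sum_{c=1}^k\pi_c(A)\leq4\sum_{c=1}^k\frac{q^{\,r+3c+k+5}}{ng}\leq\frac{q^{\,r+4k+8}}{ng}$$
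for each avoiding subspace $A$ of dimension $k$. Now apply Lemma \ref{lem-count}.
\end{proof}

\section{Extensions of projective geometries}\label{sec-ext}

Our goal in this section is to understand the degree of a large projective geometry over a subfield, with boundedly many elements added. There are two cases, according to whether the added elements respect the subfield.

Fix $\K=\F_q$ and a subfield $\F$. Spans $\spn{\cdot}$ are taken over $\K$. A \emph{pair} $(U,X)$ consists of an $\F$-subspace $U$ of a finite-dimensional $\K$-space $V$ and a set $X\subseteq V$, with $\spn{U\cup X}=V$. Its \emph{corank} is $s=\dim V/\spn U$. Let $M(U,X)$ be the simple matroid represented over $\K$ by the nonzero vectors of $U\cup X$. For $\rho\geq0$ put
$$M_\rho(U,X)=M(U\oplus\F^\rho,X),$$
formed inside $V\oplus\K^\rho$. The points coming from $U$ lie in a single component of $M(U,X)$, since any two of them lie in a common triangle.

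We call $(U,X)$ \emph{tame} if, for every $Y\subseteq X$, the image $\bar U$ of $U$ in $V/\spn Y$ satisfies $\dim_\F\bar U=\dim_\K\spn{\bar U}$. Equivalently, $\dim_\F U=\dim_\K\spn U$, and each subspace $\spn Y\cap\spn U$ is spanned by vectors of $U$. Adding the summand $\F^\rho$ to $U$ affects neither tameness nor the corank.

\subsection{Tame pairs}

For a tame pair the degree is given by the corank.

\begin{prop}\label{prop-tame}
For each $n$ there is an integer $\rho(n,q)$ with the following property. If $(U,X)$ is a tame pair of corank $s$ with $|X|\leq n$ and $\dim_\F U\geq\rho(n,q)$, and if $M(U,X)$ is connected, then $\deg M(U,X)=s$.
\end{prop}

We begin with a description of the flats. Let $(U,X)$ be tame and put $M=M(U,X)$. A vector of $X\cap\spn U$ is a multiple of a vector of $U$, so we may assume that $X$ consists of non-parallel vectors outside $\spn U$. For a flat $G$, put $U_G=U\cap\spn G$ and $X_G=X\cap G$. Then $\spn G=\spn{U_G}+\spn{X_G}$, and tameness gives
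\begin{equation}\label{eq-modular}
\spn G\cap\spn U=\spn{U_G}.
\end{equation}
Thus $\PP(U)$ is a modular flat of $M$. It also follows that $M|G$ comes from the tame pair $(U_G,X_G)$, and that $M/G$ comes from the tame pair formed by $U/U_G$ and the image of $X\setminus X_G$. If the first pair has corank $s_G$, then the second has corank $s-s_G$.

\begin{proof}[Proof of Proposition \ref{prop-tame}]
Put $Q=|U|$. We prove the following three statements by induction on $|X|$, with all constants depending only on $q$ and $|X|$.
\begin{itemize}
\item[(a)] $\deg M\leq s$, and the inequality is strict if $U\neq0$ and $M$ is disconnected.
\item[(b)] $c_i(M)=O(Q^i)$ for all $i$.
\item[(c)] If $M$ is connected and $Q$ is large, then $c_s(M)\geq\varepsilon Q^s$ for a constant $\varepsilon>0$.
\end{itemize}
If $X$ is empty, then $s=0$ and $P_M=1$, so all three hold. Otherwise fix $x\in X$.

Suppose first that $x$ is not a coloop. Consider a flat $H\in\mathcal S(x)$ that gives a nonzero term of \eqref{eq-del}. Write $\rk M-\rk H=2j$ and $u=\dim_\F U/U_H$, so that $2j=u+s-s_H$. The pair defining $M/(H\cup x)$ has corank $s-s_H-1$, and $c_{j-1}(M/(H\cup x))\neq0$. By (a) for this smaller pair,
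\begin{equation}\label{eq-ju}
j\leq s-s_H,\qquad\text{and hence}\qquad u\leq j.
\end{equation}
The term of $H$ therefore has degree at most $j+s_H\leq s$, and so $\deg M\leq s$.

For given $j$ there are $O(Q^j)$ such flats, because $H$ is determined by $X_H$ and $U_H$. The number $\tau(M/(H\cup x))$ is bounded, since this matroid is $\F_q$-representable of rank less than $2s$. Also $c_{i-j}(M|H)=O(Q^{i-j})$ by induction. This proves (b). If $x$ is a coloop, then $P_M=P_{M\setminus x}$, and the same two bounds are immediate.

Now let $U\neq0$ and let $M$ be disconnected. Then $M=M_1\oplus M_2$, where $M_2$ is a restriction of $X$ of rank $s_2\geq1$, and $M_1$ comes from a tame pair of corank $s-s_2$. Hence $\deg M\leq s-s_2+\deg M_2<s$, which finishes (a).

For (c), suppose first that $M\setminus x$ is connected. Then \eqref{eq-del} gives $c_s(M)\geq c_s(M\setminus x)-c_{s-1}(M/x)$. The claim follows from (c) for $M\setminus x$ and (b) for $M/x$.

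Suppose instead that $M\setminus x$ is disconnected. Then $c_s(M\setminus x)=0$ by (a). By Tutte's theorem \cite[Theorem 4.3.1]{Oxley}, $M/x$ is connected, so $c_{s-1}(M/x)>0$ by induction. Let $\Sigma$ be the coefficient of $t^s$ in the sum over $\mathcal S(x)$ in \eqref{eq-del}. Since $c_s(M)\geq0$,
$$\Sigma=c_s(M)+c_{s-1}(M/x)>0.$$
So some flat $H$ contributes to $\Sigma$. For this flat $s-j\leq\deg(M|H)\leq s_H$, and \eqref{eq-ju} forces $u=j=s-s_H$ and $\deg(M|H)=s_H$. By (a), $M|H$ is connected. By (c), its contribution to $\Sigma$ is at least a constant multiple of $Q^{s-j}$.

It remains to find many flats like $H$. Let $U_0=U\cap\spn X$, a subspace of dimension at most $|X|$. Since $\spn U\cap\spn X=\spn{U_0}$, every automorphism of $U$ fixing $U_0$ pointwise induces an automorphism of $M$ fixing $X$ pointwise. These automorphisms carry $U_H$ to every subspace $U'$ of codimension $j$ with $U'\cap U_0=U_H\cap U_0$. The number of such subspaces is at least a constant multiple of $Q^j$, and the corresponding flats all contribute equally. Thus $\Sigma$ is at least a constant multiple of $Q^s$. As $c_{s-1}(M/x)=O(Q^{s-1})$, statement (c) follows.
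\end{proof}

\subsection{Pairs that are not tame}

In the remaining case the degree is unbounded. The reason is that there are too many flats of small corank for the $Z$-polynomial to be palindromic otherwise.

\begin{prop}\label{prop-wild}
If $(U,X)$ is not tame, then $\deg M_\rho(U,X)\to\infty$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
Contract a set $Y\subseteq X$ that violates tameness, and delete what is left of $X$. By \eqref{eq-deg}, this raises the degree by at most $|X|$. So we may assume that $X=\emptyset$ and that
$$w=\dim_\F U-\dim_\K V\geq1.$$
Write $M_\rho=M_\rho(U,\emptyset)$, $v=\dim_\K V$, $r=v+\rho$ and $Q=|\F|^\rho$. The constants below may depend on anything except $\rho$.

The matroid $M_\rho$ has $O(Q^i)$ flats of rank $i$. A flat of corank $m$ is spanned by an $\F$-subspace of $U\oplus\F^\rho$ of codimension at most $m+w$, so there are $O(Q^{m+w})$ such flats.

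Now fix $m\geq v$, and consider the $\F$-subspaces of $U\oplus\F^\rho$ that have codimension $m+w$ and meet $U$ trivially. Their number is at least a constant multiple of $Q^{m+w}$. Each is the image of a coordinate subspace of $\F^\rho$ under an automorphism of $U\oplus\F^\rho$ fixing $U$ pointwise, and such an automorphism extends $\K$-linearly to $V\oplus\K^\rho$. Hence these subspaces span distinct flats of corank $m$, and each of these flats has contraction $M_{m-v}$.

In particular, $\deg M_\rho$ is nondecreasing in $\rho$. Suppose that it is equal to $d$ for all $\rho\geq\rho_0$, and fix $j\geq\rho_0+v$. Write $z_i=[t^i]Z_{M_\rho}(t)$. By \eqref{eq-Z}, the flats of corank $j+d$ just constructed give
\begin{equation}\label{eq-zlow}
z_{r-j}\geq\varepsilon Q^{j+d+w}
\end{equation}
for some $\varepsilon>0$ and all large $\rho$.

For $i\geq1$, a flat $G$ of corank $m$ contributes $c_{m-i}(M_\rho/G)$ to $z_{r-i}$. This vanishes unless $m\leq2i-1$, and in that case it is bounded. So by Lemma \ref{lem-prod}, every flat $G$ satisfies
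$$c_i(M_\rho/G)\leq c_i(M_\rho)\leq z_i=z_{r-i}=O(Q^{2i-1+w}).$$
Consequently
$$z_j=\sum_{i=0}^d\ \sum_{\rk G=j-i}c_i(M_\rho/G)=O(Q^{j+d-1+w}).$$
As $z_j=z_{r-j}$, this contradicts \eqref{eq-zlow} for large $\rho$.
\end{proof}

\section{Matroids of small degree}\label{sec-small}

We now turn to the classification. Throughout this section $M$ is a connected matroid with $\deg M\leq d$, represented by a spanning set $E\subseteq\PP(V)$ with $V=\K^r$ and $\K=\F_q$.

We use the following classical facts from projective geometry (see \cite[Chapter 6]{Oxley} and \cite[Theorem 3.4]{Nelson}). Call a set \emph{line-closed} if it contains the line through any two of its points. In a modular matroid, every line-closed set is a flat. If all planes of a matroid are modular, then its line-closed sets are the flats of a modular matroid. Finally, a connected modular matroid of rank at least three that is represented over $\K$ consists of the points of an $\F$-subspace $U$, where $\F$ is a subfield of $\K$ and $\dim_\F U=\dim_\K\spn U$.

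\subsection{Modular contractions}

The first step is to find a projective geometry whose rank is proportional to that of $M$. Put $b=d(2d+3)q$.

\begin{prop}\label{prop-contract}
There is a flat $G$ of rank at most $b$ such that $M/G$ is modular and has at most $(2d+1)b+1$ components.
\end{prop}

Its proof depends on a bound for minimal non-modular matroids.

\begin{lem}\label{lem-minimal}
Let $N$ be a non-modular $\F_q$-representable matroid whose restrictions to proper flats are all modular. If $\deg N\leq d$, then $\rk N\leq(2d+3)q$.
\end{lem}

\begin{proof}
Let $\rho=\rk N$. We may assume that $\rho\geq q+2$, so that all planes of $N$ are modular. Let $B$ be the modular matroid whose flats are the line-closed sets of $N$. A set that is dependent in $B$ is dependent in $N$, and a set that does not span $N$ has the same closure in $B$ and in $N$. Hence $N$ is the truncation of $B$ to rank $\rho$, and $\rk B>\rho$ because $N\neq B$.

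If $\rk B\geq\rho+2$, then $N$ has a uniform restriction of rank $\rho$ on $\rho+2$ elements. Its dual is a line with $\rho+2>q+1$ points, which is impossible over $\F_q$. So $\rk B=\rho+1$, and every basis of $B$ is a circuit of $N$.

Suppose that some component of $B$ has rank greater than $q$. It contains a flat of rank $q+1$, which is a proper flat of $N$. This flat has a basis represented by vectors $v_0,\ldots,v_q$ such that each $v_i+v_j$ with $i\neq j$ represents a point of it. Extend this basis to a basis of $B$. In the resulting linear dependence all coefficients are nonzero, so two of the vectors $v_i,v_j$ have the same coefficient. Replacing them by $v_i+v_j$ gives $\rho$ points that are independent in $B$ and dependent in $N$, a contradiction.

Thus $B$ has $n\geq(\rho+1)/q$ components. Contracting a hyperplane of each component turns $N$ into a circuit with $n$ elements. By \eqref{eq-deg} we get $\lfloor(n-2)/2\rfloor\leq d$, so $n\leq2d+3$.
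\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-contract}]
Starting from $M$, repeatedly contract a minimal flat with non-modular restriction, until the matroid is modular. Each such restriction has positive degree, so by \eqref{eq-deg} there are at most $d$ steps. By Lemma \ref{lem-minimal}, we reach a flat $G$ of rank at most $b$ with $M/G$ modular.

Let $E_1,\ldots,E_m\subseteq E\setminus G$ be the components of $M/G$, and assume that $m\geq2$. Since $M$ is connected, $\spn{E_i}\cap\spn G\neq0$ for each $i$. Choose a minimal set $Y_i\subseteq E_i$ whose span contains a nonzero vector $g_i\in\spn G$. Then $Y_i$ is a circuit of $M/G$ before simplification, and $|Y_i|\geq2$.

Fix a basis of $G$. Some basis element $z$ occurs in the expansions of $m'\geq m/b$ of the vectors $g_i$. Contract the other basis elements, and all but two elements of each of the $m'$ corresponding sets $Y_i$. Then restrict to the flat spanned by $z$ and the $m'$ remaining pairs. The result is a parallel connection at $z$ of $m'$ lines, each with at least three points. By \eqref{eq-deg}, its degree is at most $d$.

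We claim that shortening one of these lines to three points does not increase any coefficient. Let $L_n$ be the parallel connection at $z$ of a fixed matroid $L$ with an $n$-point line. For $n\geq3$, apply \eqref{eq-del} to a point $x\neq z$ of that line. The set $\mathcal S(x)$ consists of the flats $H$ of $L$ not containing $z$. The matroids $L_n/x$ and $L_n/(H\cup x)$ simplify to $L$ and $L/H$. Hence $P_{L_n}-P_{L_{n-1}}$ does not depend on $n$. This difference is nonnegative, because $P_{L_n}\geq0$ for all $n$, and the claim follows.

So the thagomizer matroid with $m'$ triangles has degree at most $d$. This gives $m'\leq2d+1$, and therefore $m\leq(2d+1)b$.
\end{proof}

\subsection{Connected matroids}

In this subsection we pass from a projective geometry in a contraction of $M$ to a dense part of one inside $M$ itself. Theorem \ref{thm-connected} will follow from the next statement.

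\begin{prop}\label{prop-core}
Let $\delta=q^{-b-1}/2$, and let $\Omega$ be a nondecreasing function on the nonnegative integers. There are $r_0$ and $n_0$, depending only on $d$, $q$ and $\Omega$, with the following property. If $r\geq r_0$, then there are a subfield $\F$, an $\F$-subspace $U\subseteq V$ and a partition $E=S\cup X$ such that:
\begin{itemize}
\item[(i)] $S\subseteq\PP(U)$, no point of $X$ lies in $\spn U$, and $|X|\leq n_0$;
\item[(ii)] the pair $(U,X)$ is tame, of corank $s\leq d$;
\item[(iii)] $|S|\geq\delta|U|$, and every hyperplane of $U$ misses at least $\Omega(|X|)$ points of $S$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G$ be as in Proposition \ref{prop-contract}, and let $E_1$ be a component of $M/G$ of largest rank $r_1$. Then $r_1$ grows with $r$, so $E_1$ is a projective geometry over a subfield $\F$. Put $e=[\K:\F]$ and $H=G\cup E_1$.

Let $\widetilde U\subseteq\spn H$ be the inverse image of the $\F$-subspace of $\spn H/\spn G$ that represents $E_1$. Then $|\widetilde U|=|\F|^{r_1}q^{\rk G}$. Represent each point of $H$ by a vector of $\widetilde U$. This identifies $H$ with a subset of the projective space of $\widetilde U$ over $\F$, and
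$$|H|\geq|\F|^{r_1-1}\geq2\delta|\widetilde U|.$$

\emph{Step 1: removing small cocircuits.} Let $\Omega'$ be a function to be specified below. For an $\F$-subspace $U\subseteq\widetilde U$, put $S=H\cap\PP(U)$ and $x=|H\setminus S|$. Start with $U=\widetilde U$. As long as some hyperplane of $U$ misses fewer than $\Omega'(x)$ points of $S$, replace $U$ by that hyperplane.

After $i$ steps, $x$ is bounded in terms of $i$ and $\Omega'$, whereas $|S|\leq2^{-i}|\widetilde U|$. So for large $r$ the process stops within $\log_2(1/\delta)$ steps. At that point $x$ is bounded in terms of $d$, $q$ and $\Omega'$, we have $|S|\geq\delta|U|$, and every hyperplane of $U$ misses at least $\Omega'(x)$ points of $S$. Put $X=E\setminus S$. We do not yet know that $X$ is small.

\emph{Step 2: contracting to $M_\rho(U_0,X)$.} Since $\spn H\cap\spn{E\setminus H}\subseteq\spn G$, the subspace $\spn X\cap\spn U$ has dimension at most $b+x$. The kernel of $\K\otimes_\F U\to\spn U$ lies in the corresponding kernel for $\widetilde U$, so it has dimension at most $eb$. Every vector of $\K\otimes_\F U$ is a $\K$-linear combination of $e$ vectors of $U$. Hence there is an $\F$-subspace $U_0\subseteq U$, of dimension at most
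$$u=e(eb+b+x),$$
such that $\K\otimes_\F U_0$ contains the kernel and $\spn{U_0}\supseteq\spn X\cap\spn U$. Put $V_0=\spn{U_0\cup X}$. For every complement $C$ of $U_0$ in $U$ we then have
\begin{equation}\label{eq-split}
V=V_0\oplus(\K\otimes_\F C).
\end{equation}

Up to isomorphism, there are finitely many pairs $(U',X')$ in spaces of dimension at most $u+d+1$. By Propositions \ref{prop-tame} and \ref{prop-wild}, there is an integer $\rho\geq2$, depending only on $x$, $d$ and $q$, such that the following holds for each of them:
\begin{equation}\label{eq-rho}
\begin{gathered}
\text{if $M_\rho(U',X')$ is connected and has degree at most $d$,}\\
\text{then $(U',X')$ is tame and has corank at most $d$.}
\end{gathered}
\end{equation}

Choose a random subspace $W\subseteq U$ of codimension $\dim U_0+\rho$. It meets $U_0$ nontrivially with probability at most $|\F|^{-\rho}\leq1/4$. We require $\Omega'(x)$ to be so large that Lemma \ref{lem-sample}, applied over $\F$ with $A=0$, has failure probability at most $1/4$. Then some $W$ meets $U_0$ trivially, is spanned by $S\cap W$, and has the property that $S$ maps onto $\PP(U/W)$. Apply \eqref{eq-split} with $C\supseteq W$. It shows that contracting $S\cap W$ in $M$ gives $M_\rho(U_0,X)$.

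This matroid has degree at most $d$. It is also connected. Indeed, otherwise some nonempty $Y\subseteq X$ would satisfy $\spn Y\cap\spn{U_0\cup(X\setminus Y)}=0$, and by \eqref{eq-split} the set $Y$ would be a separator of $M$.

\emph{Step 3: bounding $X$.} Suppose that $(U_0,X)$ has corank greater than $d$. By Tutte's theorem, we can remove the elements of $M_\rho(U_0,X)$ outside the span of $U_0\oplus\F^\rho$ one at a time, by deletion or contraction, keeping the matroid connected. Each contraction lowers the corank by one, and each deletion preserves it. Stop when the corank is $d+1$, and restore the deleted elements. We obtain a connected contraction $M_\rho(U_0,X')$, where $(U_0,X')$ has corank $d+1$ and lies in a space of dimension at most $u+d+1$. This contradicts \eqref{eq-rho}.

Thus the corank is at most $d$. So $\dim V_0\leq u+d$, and $|X|\leq q^{u+d}$. By \eqref{eq-rho} the pair $(U_0,X)$ is tame, and by \eqref{eq-split} so is $(U,X)$, with the same corank. Tameness shows that the points of $X$ in $\spn U$ belong to $\PP(U)$, and we move them to $S$. If we also require $\Omega'(x)\geq\Omega(q^{u+d})$, then (i), (ii) and (iii) all hold.
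\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-connected}]
Apply Proposition \ref{prop-core} with any function $\Omega$ satisfying $\delta\,\Omega(0)>q^{4d+12}$. Then $S$ is a flat of corank $s\leq d$, and $M|S$ is represented over $\F$ by the spanning set $S\subseteq\PP(U)$. Suppose that a subspace of $U$ of dimension $d+1$ avoids $S$. By (iii), Theorem \ref{thm-coef} then gives $c_{d+1}(M|S)>0$, contrary to \eqref{eq-deg}. So $S$ is a $d$-blocking set.
\end{proof}

\subsection{Highly connected matroids}

There are now two sources of degree: the subspaces of $U$ that avoid $S$, and the corank of $S$. It remains to show that their contributions add up when $M$ is sufficiently connected.

\begin{proof}[Proof of Theorem \ref{thm-main}]
A $d$-blocking set has degree at most $d$, by the upper bound in Theorem \ref{thm-coef}. For the converse, suppose that $\deg M\leq d$. Take $\F$, $U$, $S$, $X$ and $s$ from Proposition \ref{prop-core}, where $\Omega$ is as large as in the previous proof and satisfies one further condition given below.

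We first reduce to the case $\K=\F$. The matroid $M(U,X)$ contains $M$ as a spanning restriction, so it is vertically $4$-connected. By \eqref{eq-modular}, it has $\PP(U)$ as a modular flat. Geelen and Kapadia \cite{GK} proved that, in a vertically $4$-connected matroid, every representation over a finite field of a modular flat of rank at least three extends to the whole matroid. So $M(U,X)$ is representable over $\F$, and we may assume that $\K=\F$. From here on we use only that $M$ is vertically $(d+2)$-connected.

Suppose that some subspace of dimension $d+1$ avoids $E$. Intersecting it with $U$ shows that $U$ contains avoiding subspaces of dimension $k=d+1-s$. Since $S$ is $d$-blocking and $s\leq d$, we have $1\leq k\leq d$.

Put $c=\max\big(|X|+3,\rho(|X|,|\F|)\big)$, with $\rho$ as in Proposition \ref{prop-tame}. Call a subspace $W\subseteq U$ of codimension $c$ \emph{good} if it is spanned by $S\cap W$, the set $S$ maps onto $\PP(U/W)$, and $M/(S\cap W)$ is connected. For a good $W$, Proposition \ref{prop-tame} gives
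\begin{equation}\label{eq-top}
\deg\big(M/(S\cap W)\big)=s.
\end{equation}

Fix an avoiding subspace $A\subseteq U$ of dimension $k$, and choose $W\supseteq A$ of codimension $c$ at random. We require $\Omega(|X|)$ to be so large that the failure probability in Lemma \ref{lem-sample} is at most $1/(16d)$ in all codimensions up to $c+d$. Let $U_0=\spn X\cap U$. With probability at least $1-|\F|^{|X|-c}\geq7/8$ we have $W\cap(U_0+A)=A$.

We claim that $W$ is good whenever this equality and the two conclusions of Lemma \ref{lem-sample} hold. If not, then $M/(S\cap W)$ is disconnected, so it has a nonempty separator $Y\subseteq X$. Then
$$\spn Y\cap\spn{E\setminus Y}\subseteq\spn X\cap W\subseteq A,$$
and hence $\rk Y+\rk(E\setminus Y)-r\leq k\leq d$. The set $E\setminus Y$ does not span $M$, because $Y$ is a separator of positive rank in the contraction. The set $Y$ does not span $M$ either, because $|Y|\leq n_0<r$. This contradicts vertical $(d+2)$-connectivity and proves the claim. So at least $3/4$ of the subspaces $W\supseteq A$ are good.

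For $1\leq i\leq k$, let $\pi_i^W(A)$ be the proportion of subspaces of codimension $i$ in $W$, containing $A$, that are not spanned by points of $S$. Its average over all $W\supseteq A$ is the probability that a random subspace of codimension $c+i$ in $U$, containing $A$, is not spanned. This is at most $1/(16d)$. Now apply Lemma \ref{lem-count} inside each good $W$ and add the results:
$$\sum_{W\text{ good}}c_k\big(M|(S\cap W)\big)\geq\sum_A\#\{W:W\supseteq A\}\Big(\frac34-\frac{4k}{16d}\Big)>0.$$
Hence $\deg(M|(S\cap W))\geq k$ for some good $W$. Together with \eqref{eq-top} and \eqref{eq-deg}, this gives $\deg M\geq k+s=d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-prime}]
Let $a=r-\kappa_p(M)$ be the largest dimension of an avoiding subspace. Theorem \ref{thm-coef} gives $d\leq a$. A prime field has no proper subfield, so $\F=\K$ in Proposition \ref{prop-core}. An avoiding subspace meets $U$ in dimension at most $d$, and therefore $a\leq d+s\leq2d$.

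Since $\F=\K$, the theorem of Geelen and Kapadia is not needed in the proof of Theorem \ref{thm-main}. So vertical $(d+2)$-connectivity already gives $a\leq d$.
\end{proof}

We close by showing that $d+2$ cannot be replaced by $d+1$, for any $d\geq1$ and any $q$. Let $V=U\oplus\spn v$ over $\F_q$, with $\dim U$ large, and let $A\subseteq U$ have basis $a_1,\ldots,a_d$. Let $M$ be the matroid of
$$E=\big(\PP(U)\setminus\PP(A)\big)\cup X,\qquad X=\{v,\ v+a_1,\ \ldots,\ v+a_d\}.$$
Two proper subspaces of $U$ cannot cover $\PP(U)\setminus\PP(A)$. So in any partition of $E$ into non-spanning sets, one part spans $U$ and the other contains $X$. As $\rk X=d+1$, the matroid $M$ is vertically $(d+1)$-connected.

For $u\in U\setminus A$, the subspace $A+\spn{v+u}$ avoids $E$, so $r-\kappa_q(M)\geq d+1$. Also, $M$ contains a projective plane of order $q$, so it is not representable over a proper subfield. Thus $M$ is not isomorphic to a $d$-blocking set over any subfield.

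On the other hand, Lemma \ref{lem-dec} with $M^+=\PP(U)\cup X$ gives
$$P_M(t)\leq\sum_{W\subseteq A}t^{\dim W}P_{M^+/\PP(W)}(t).$$
Each matroid $M^+/\PP(W)$ contains a full hyperplane, so it has degree at most one. The matroid $M^+/\PP(A)$ is a projective geometry with a coloop added, so it has degree zero. Hence $\deg M\leq d$.

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem{BHMPW} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot and B. Wang, Singular Hodge theory for combinatorial geometries, arXiv:2010.06088.

\bibitem{BM} T. Braden and R. MacPherson, Intersection homology of toric varieties and a conjecture of Kalai, Comment. Math. Helv. 74 (1999), 442--455.

\bibitem{BV} T. Braden and A. Vysogorets, Kazhdan-Lusztig polynomials of matroids under deletion, Electron. J. Combin. 27 (2020), P1.17.

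\bibitem{CL} R. Cheng and S. Liu, Kazhdan-Lusztig polynomials of matroids need not be unimodal, arXiv:2607.24186.

\bibitem{CR} H. Crapo and G.-C. Rota, On the Foundations of Combinatorial Theory: Combinatorial Geometries, MIT Press, 1970.

\bibitem{Eberhardt} J. N. Eberhardt, Condensed configurations and valuative matroid invariants, arXiv:2609.20903.

\bibitem{EPW} B. Elias, N. Proudfoot and M. Wakefield, The Kazhdan-Lusztig polynomial of a matroid, Adv. Math. 299 (2016), 36--70.

\bibitem{FV} L. Ferroni and L. Vecchi, Matroid relaxations and Kazhdan-Lusztig non-degeneracy, arXiv:2104.14531.

\bibitem{Gedeon} K. Gedeon, Kazhdan-Lusztig polynomials of thagomizer matroids, Electron. J. Combin. 24 (2017), P3.12.

\bibitem{GPY} K. Gedeon, N. Proudfoot and B. Young, Kazhdan-Lusztig polynomials of matroids: a survey of results and conjectures, S\'em. Lothar. Combin. 78B (2017), Art. 80.

\bibitem{GK} J. Geelen and R. Kapadia, Representation of matroids with a modular plane, arXiv:1304.6448.

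\bibitem{LXY} L. Lu, M. H. Y. Xie and A. L. B. Yang, Kazhdan-Lusztig polynomials of fan matroids, wheel matroids and whirl matroids, arXiv:1802.03711.

\bibitem{Meshulam} R. Meshulam, On subsets of finite abelian groups with no 3-term arithmetic progressions, J. Combin. Theory Ser. A 71 (1995), 168--172.

\bibitem{Nelson} P. Nelson, Growth rate functions of dense classes of representable matroids, J. Combin. Theory Ser. B 103 (2013), 75--92.

\bibitem{Oxley} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.

\bibitem{Proudfoot} N. Proudfoot, The algebraic geometry of Kazhdan-Lusztig-Stanley polynomials, EMS Surv. Math. Sci. 5 (2018), 99--127.

\bibitem{PWY} N. Proudfoot, M. Wakefield and B. Young, Intersection cohomology of the symmetric reciprocal plane, J. Algebraic Combin. 43 (2016), 129--138.

\bibitem{PXY} N. Proudfoot, Y. Xu and B. Young, The $Z$-polynomial of a matroid, Electron. J. Combin. 25 (2018), P1.26.

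\bibitem{XZ} M. H. Y. Xie and Z.-R. Zhang, Unimodality of Kazhdan-Lusztig polynomials of sparse paving matroids, arXiv:2609.40084.

\end{thebibliography}

\end{document}
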